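\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathfrak A}}
\newcommand{\kk}{{\bf k}}
\newcommand{\so}{\mathfrak{so}_{2n+1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Triangular composition and the Hopf pairing]
{Triangular composition of right coideal subalgebras and the Hopf pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U^+$ and $U^-$ be homogeneous right coideal subalgebras, containing the
group-like elements, of the two quantum Borel subalgebras of the multiparameter
quantum group $U_q(\so)$. Kharchenko found a combinatorial condition on their
minimal generators that must hold if the triangular composition of $U^-$ and
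$U^+$ is a subalgebra. We give a short proof of his theorem. Commutators of the
generators are replaced by one value of the Hopf pairing, and the coproduct of a
generator is read off from a matrix identity.

The proof applies without change to the small quantum group $u_q(\so)$ when $q$
has finite order greater than $4$.
\end{abstract}

\maketitle

\section{Introduction}

A quantized enveloping algebra is the product of its two quantum Borel
subalgebras. Its homogeneous right coideal subalgebras that contain the group $H$
of group-like elements inherit this structure: each of them has the form
\begin{equation}\label{tri}
U=U^-\otimes_{\kk[F]}\kk[H]\otimes_{\kk[G]}U^+,
\end{equation}
where $U^\pm$ are right coideal subalgebras of the Borel subalgebras, see
\cite[Theorem 3.2]{Kh10}. For an arbitrary pair $U^-,U^+$ the space (\ref{tri})
need not be closed under multiplication. The pairs for which it is closed were
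found in type $A_n$ by Kharchenko and Lara Sagah\'on \cite{KL}. In type $B_n$ the
main theorem of \cite{Kh10} gives a necessary condition, and the classification
was then completed in \cite{KLG}. Our aim is a short proof of that necessary
condition.

In type $B_n$ a minimal generator of $U^+$ or $U^-$ is encoded by a row of black
and white points, called a scheme. Every scheme has a dual, so that a generator of
$U^+$ and a generator of $U^-$ produce four two-row diagrams. The theorem
(Theorem \ref{main} below) asserts that if (\ref{tri}) is a subalgebra, then

\noindent
a) either in none of the four diagrams is a white-white column followed, at any
distance, by a black-black column;

\noindent
b) or one of the diagrams is
\begin{equation}\label{compl}
\begin{matrix}
\circ&\cdots&\circ&\cdots&\bullet&\cdots&\bullet\\
\circ&\cdots&\bullet&\cdots&\circ&\cdots&\bullet
\end{matrix}\ \ ,
\end{equation}
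with different colors in each inner column.

The proof in \cite{Kh10} rests on the classification of the right coideal
subalgebras of $U_q^+(\so)$ in \cite{Kh11} and on a long case-by-case calculation
of skew commutators \cite[Sections 8--10]{Kh10}. Heckenberger and Kolb \cite{HK}
later described all admissible pairs in every finite type in terms of the Weyl
group, using Lusztig automorphisms and a theorem of Heckenberger and Schneider
\cite{HS}. Their result concerns one-parameter quantum groups with $q$ not a root
of $1$, and it is not stated in terms of schemes.

The proof given here uses no PBW-bases, classification theorems, or Lusztig
automorphisms. Besides the triangular decomposition of the quantum group itself,
it imports one result, the coproduct formula (\ref{cop}) from \cite{Kh11}. In
Section 3 we show that an element of $U^+$ whose degree is a simple root generates
a right coideal that is orthogonal to $U^-$ in all intermediate degrees. In
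Section 4 we write the generators as entries of a matrix $E_{BB}^{-1}E_{BW}$,
whose coproduct is a fractional linear expression. It follows that the coideal of
a generator contains the generators attached to the regular segments of its
scheme. The theorem is stated in Section 5. In Section 6 we check that the two
generators in (\ref{compl}) are not orthogonal, and Section 7 combines these
facts.

The choice of a shortest unbalanced fragment in Section 7 is taken from
\cite{Kh10}. Propositions \ref{seg} and \ref{nonzero} are weaker forms of
\cite[Lemmas 6.11--6.14]{Kh10} and \cite[Theorem 8.1]{Kh10}, with different
proofs. The pairing and its commutation rule are those of the quantum double, see
\cite{DT}. The matrix $E$ is an $L$-operator in the sense of \cite{RTF}, and the
entries of $E_{BB}^{-1}E_{BW}$ are quasi-Pl\"ucker coordinates in the sense of
Gelfand and Retakh \cite{GR}.

\section{Pairing technique}

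\noindent
{\bf The quantum group.}
Let $\kk$ be a field and $q\in\kk^*$, $q^3\neq1$, $q^4\neq 1$. Fix
$p_{ij}\in\kk^*$, $1\le i,j\le n$, with
\begin{equation}\label{par}
p_{nn}=q,\quad p_{ii}=q^2,\quad p_{i,i+1}p_{i+1,i}=q^{-2}\ \ (i<n),\quad
p_{ij}p_{ji}=1\ \ (j>i+1).
\end{equation}
Let $H$ be an Abelian group generated by subgroups
$G=\langle g_1,\dots,g_n\rangle$ and $F=\langle f_1,\dots,f_n\rangle$, and let
$\chi^i$ be characters of $H$ with $\chi^i(g_j)=p_{ij}$, $\chi^i(f_j)=p_{ji}$. We
write $\A$ for $U_q(\so)$ or for the small quantum group $u_q(\so)$, as defined in
\cite[Section 2]{Kh10}. This Hopf algebra is generated by the group-like elements
$h\in H$ and by $x_i,x_i^-$, $1\le i\le n$, and we have
\begin{equation}\label{rel}
\begin{gathered}
x_ih=\chi^i(h)hx_i,\qquad x_i^-h=\chi^i(h)^{-1}hx_i^-,\\
x_ix_j^--p_{ji}x_j^-x_i=\delta_i^j(1-g_if_i),
\end{gathered}
\end{equation}
$$
\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\qquad
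\Delta(x_i^-)=x_i^-\otimes1+f_i\otimes x_i^-.
$$
The Borel subalgebra $\A^+$ is generated by $G$ and the $x_i$, while $\A^-$ is
generated by $F$ and the $x_i^-$. They are quotients of the skew group algebras
$G\langle X\rangle$ and $F\langle X^-\rangle$ by homogeneous Hopf ideals lying in
total degree at least $2$, and
$\A=\A^-\otimes_{\kk[F]}\kk[H]\otimes_{\kk[G]}\A^+$, see
\cite[Proposition 3.4]{KL}.

The algebra $\A^-$ is the positive Borel algebra for the parameters $q^{-1}$,
$p_{ji}^{-1}$. Thus every construction in $\A^+$ has a counterpart in $\A^-$,
which we mark with a minus sign.

\smallskip\noindent
{\bf Degrees.}
Let $\epsilon_0,\dots,\epsilon_{n-1}$ be an orthonormal basis of ${\bf Z}^n$, and
let $\epsilon_n=0$. We grade each of $\A^+,\A^-$ by
$D(x_i)=D(x_i^-)=\epsilon_{i-1}-\epsilon_i$, with group elements in degree $0$. A
degree {\it occurs} in a graded space if the corresponding component is nonzero.
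A {\it polynomial} is a linear combination of words in the $x_i$, or of words in
the $x_i^-$. For words $u,v$ let $p(u,v)$ be the product of the $p_{ij}$ over all
letters $x_i$ of $u$ and $x_j$ of $v$. By (\ref{par}),
\begin{equation}\label{sym}
p(u,v)p(v,u)=q^{2(D(u),D(v))}.
\end{equation}
The skew bracket of homogeneous polynomials is $[u,v]=uv-p(u,v)vu$. The sign
$\sim$ means equality up to a nonzero scalar factor.

\smallskip\noindent
{\bf The pairing.}
The next lemma is standard. We recall the proof to fix the conventions.

\begin{lemma}\label{pair}
There is a bilinear form on $\A^+\times\A^-$ for which components of different
degrees are orthogonal, $\pr{x}{1}=\varepsilon(x)$, $\pr{1}{y}=\varepsilon(y)$,
$\pr{g_i}{f_j}=p_{ji}$, $\pr{x_i}{x_j^-}=\delta_i^j$, and
\begin{equation}\label{rule}
\pr{x}{yy'}=\sum\pr{x^{(1)}}{y}\pr{x^{(2)}}{y'},\qquad
\pr{xx'}{y}=\sum\pr{x'}{y^{(1)}}\pr{x}{y^{(2)}}.
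\end{equation}
For all $x\in\A^+$, $y\in\A^-$ we have in $\A$
\begin{equation}\label{cross}
\sum x^{(1)}y^{(1)}\pr{x^{(2)}}{y^{(2)}}=\sum\pr{x^{(1)}}{y^{(1)}}y^{(2)}x^{(2)}.
\end{equation}
\end{lemma}

\begin{proof}
Send $f_j$ to the character of $\A^+$ that equals $\chi^j$ on $G$ and kills all
$x_i$. Send $x_j^-$ to the functional that equals $1$ on each $gx_j$, $g\in G$,
and vanishes in the other degrees. This defines a homomorphism from
$F\langle X^-\rangle$ to the convolution algebra $(\A^+)^*$, that is, a form
obeying the first rule in (\ref{rule}). The second rule holds when $y$ is a
generator, and therefore for all $y$. The defining ideal of $\A^-$ is a coideal
orthogonal to $G$ and to the $x_i$, so by the second rule it is orthogonal to
$\A^+$. Finally, on generators (\ref{cross}) amounts to (\ref{rel}) and the
commutativity of $H$, and (\ref{rule}) extends it to products in each argument.
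\end{proof}

By (\ref{rule}), we have $\pr{gx}{fy}\sim\pr{x}{y}$ for homogeneous polynomials
$x,y$ and $g\in G$, $f\in F$. We use this without further mention.

\section{Triangular decomposition and simple roots}

Let $U^+\supseteq G$ and $U^-\supseteq F$ be homogeneous right coideal subalgebras
of $\A^+$ and $\A^-$. (Homogeneity is automatic if $q$ is not a root of $1$, see
\cite[Corollary 3.2]{KL}.) In this section we assume that the space $U$ in
(\ref{tri}) is a subalgebra.

\begin{proposition}\label{stab}
Let $x\in U^+$ and $y\in U^-$. If $y$ is a polynomial, then
$\sum\pr{x^{(1)}}{y}x^{(2)}\in U^+$. If $x$ is a polynomial, then
$\sum\pr{x}{y^{(1)}}y^{(2)}\in U^-$.
\end{proposition}

\begin{proof}
Since $U^\pm$ are right coideals, the left side of (\ref{cross}) lies in
$U^+U^-\subseteq U$. Hence so does the right side, which we call $v$. Let $\pi$ be
the projection of $\A$ onto $\kk[H]\A^+$ that kills the terms whose factor from
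$\A^-$ has nonzero degree. Then $\pi(U)=\kk[H]U^+$. If $y$ is a polynomial, the
part of $\Delta(y)$ with right factor of degree $0$ is $y\otimes1$. Therefore
$$
\sum\pr{x^{(1)}}{y}x^{(2)}=\pi(v)\in\kk[H]U^+\cap\A^+=U^+ .
$$
For the second statement, project onto $\A^-\kk[H]$ instead.
\end{proof}

A {\it root} of $U^+$ is the degree of one of its PBW-generators, and it is
{\it simple} if it is not a sum of two or more roots. Every degree occurring in
$U^+$ is a sum of roots. Hence {\it a simple root is not a sum of two nonzero
degrees occurring in $U^+$}. This is the only property of simple roots that we
need.

For a homogeneous $z\in\A^\pm$ let $C(z)$ be the right coideal generated by $z$.
It is graded, and consists of the elements $\sum z^{(1)}\xi(z^{(2)})$, where $\xi$
is a linear functional.

\begin{corollary}\label{orth}
Let $z\in U^+$ be a homogeneous element whose degree is a simple root, and let
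$x\in C(z)$ be homogeneous of nonzero degree. If $\pr{x}{y}\neq0$ for some
polynomial $y\in U^-$, then $D(x)=D(z)$. The same holds with $U^+$ and $U^-$
interchanged.
\end{corollary}

\begin{proof}
Write $x=\sum z^{(1)}\xi(z^{(2)})$. We may take $y$ homogeneous of degree $D(x)$.
By Proposition \ref{stab}, the element $z'=\sum\pr{z^{(1)}}{y}z^{(2)}$ lies in
$U^+$. It has degree $D(z)-D(x)$, and it is nonzero because $\xi(z')=\pr{x}{y}$.
Since $x\in U^+$ too, simplicity of $D(z)=D(x)+D(z')$ forces $D(z')=0$. For $U^-$
use the second statement of the proposition.
\end{proof}

\section{Regular generators of the quantum Borel algebra}

\noindent
{\bf Points and words.}
We call the integers $0,1,\dots,2n$ {\it points}. The point {\it opposite} to $c$
is $\bar c=2n-c$. Put $\epsilon_{\bar c}=-\epsilon_c$, and put $x_c=x_{2n+1-c}$,
$g_c=g_{2n+1-c}$ for $c>n$. For points $a<b$ the word $w(a,b)=x_{a+1}\cdots x_b$
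has degree $d(a,b)=\epsilon_a-\epsilon_b$, and its reverse is $w(\bar b,\bar a)$.
A nonzero sum of two vectors $\epsilon_c$ determines its summands. Hence
\begin{equation}\label{two}
d(c,e)=d(a,b)\ \Longleftrightarrow\ (c,e)=(a,b)\ \hbox{ or }\ (c,e)=(\bar b,\bar a).
\end{equation}
Define $u_{a,a+1}=x_{a+1}$ and, for $b>a+1$,
\begin{equation}\label{udef}
u_{ab}=\begin{cases}
[u_{a,b-1},x_b],& b<\bar a;\\
[x_{a+1},u_{a+1,b}],& b>\bar a;\\
-p(w(n,b),w(a,n))^{-1}[u_{nb},u_{an}],& b=\bar a.
\end{cases}
\end{equation}
This is the element $u[a+1,b]$ of \cite{Kh10,Kh11}. Let $\gamma_c=g_1\cdots g_c$.
Let $\kappa_c=1-q^{-2}$ for $c\neq n$, and $\kappa_n=q(1-q^{-2})$. By
\cite[Theorem 4.3]{Kh11}, for all $a<b$ we have in $\A^+$
\begin{equation}\label{cop}
\Delta(u_{ab})=u_{ab}\otimes1+\gamma_a^{-1}\gamma_b\otimes u_{ab}
+\sum_{a<c<b}\kappa_c\,\gamma_a^{-1}\gamma_c\,u_{cb}\otimes u_{ac}.
\end{equation}

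\smallskip\noindent
{\bf Schemes.}
A {\it scheme} $S$ is an interval of points $[a,b]$, $a<b$, split into a set $W$
of white points and a set $B$ of black points, with $a\in W$ and $b\in B$. The
points other than $a,b$ are {\it inner}. For $a\le c<e\le b$ define recursively
\begin{equation}\label{phi}
\Phi_{ce}=u_{ce}-\sum_{s\in B,\ c<s<e}\kappa_s\,p(w(s,e),w(c,s))^{-1}\,\Phi_{se}u_{cs},
\end{equation}
and put $\Phi^S=\Phi_{ab}$. In the notation of \cite{Kh10} this is
$\Phi^B(k,m)$ with $k=a+1$, $m=b$. Note that $\Phi_{ce}$ is itself the polynomial
of a scheme, obtained by restricting $S$ to $[c,e]$ and repainting the ends if
necessary.

If $t<s$, where $t$ is white and $s$ is black, the restriction $S[t,s]$ is a
scheme, called a {\it segment} of $S$. The {\it dual} scheme $S^*$ occupies
$[\bar b,\bar a]$, and gives $\bar c$ the color that $c$ does not have in $S$. Its
segments are the duals of the segments of $S$. Two schemes are
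{\it complementary} if they occupy the same interval and differ at every inner
point, as in (\ref{compl}).

\begin{definition}[{\cite[Definition 6.1]{Kh10}}]
A scheme is {\it white regular} if $n$ is not an inner black point and no two
distinct points of $B\cup\{a\}$ are opposite. It is {\it black regular} if $n$ is
not an inner white point and no two distinct points of $W\cup\{b\}$ are opposite.
It is {\it regular} if one of these conditions holds.
\end{definition}

Both conditions hold if $b\le n$ or $a\ge n$, and each implies $b\ne\bar a$.
Passing to the dual or to the complementary scheme interchanges them.

\begin{lemma}\label{coef}
Let $S$ be a scheme on $[a,b]$, $b\neq\bar a$.

{\rm (i)} The word $w(a,b)$ has coefficient $1$ in $\Phi^S$.

{\rm (ii)} If $S$ is white regular, then the reversed word $w(\bar b,\bar a)$ has
a nonzero coefficient in $\Phi^S$.
\end{lemma}

\begin{proof}
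Consider $u_{ab}$ first. If $b>a+1$, then $x_{a+1}\neq x_b$. So, of the two
products in the bracket (\ref{udef}), only the first can contain $w(a,b)$, and
only the second can contain the reversed word. By induction, the coefficients of
these two words in $u_{ab}$ are $1$ and
$$
\rho(a,b)=(-1)^{b-a-1}\prod_{a<c<e\le b}p(x_c,x_e).
$$

(i) By (\ref{two}), no beginning of $w(a,b)$ has degree $d(s,b)$ with $a<s<b$.
Hence the products $\Phi_{sb}u_{as}$ do not contain this word.

(ii) We show by induction on the number $r$ of inner black points that the
coefficient is $q^{2r}\rho(a,b)$. Let these points be $s_1>\dots>s_r$, and let
$s=s_i$. The points $a,s,b$ are pairwise non-opposite and $s\ne n$. So
$\kappa_s=1-q^{-2}$, and (\ref{sym}) gives
$p(w(a,s),w(s,b))\,p(w(s,b),w(a,s))=q^{-2}$. Also
$$
\rho(a,b)=-p(w(a,s),w(s,b))\,\rho(a,s)\rho(s,b).
$$
The scheme of $\Phi_{sb}$ is white regular, so the reversed word has coefficient
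$q^{2(i-1)}\rho(s,b)\rho(a,s)$ in $\Phi_{sb}u_{as}$. Thus the term of (\ref{phi})
indexed by $s_i$ contributes $(q^2-1)q^{2(i-1)}\rho(a,b)$. These contributions and
$\rho(a,b)$ add up to $q^{2r}\rho(a,b)$.
\end{proof}

\smallskip\noindent
{\bf Matrix form.}
Let $E$ be the lower triangular matrix with $E_{cc}=\gamma_c$ and
$E_{ec}=\kappa_c\gamma_cu_{ce}$ for $c<e$, and let $M=E^{-1}$. Formula (\ref{cop})
says that $\Delta(E)=(E\otimes1)(1\otimes E)$. Thus
\begin{equation}\label{mult}
\Delta(E_{ec})=\sum_jE_{ej}\otimes E_{jc},\qquad
\Delta(M_{ec})=\sum_jM_{jc}\otimes M_{ej}.
\end{equation}
Both $E_{ec}$ and $M_{ec}$ have degree $d(c,e)$. By triangularity, (\ref{mult})
and $EM=1$ remain true if all indices are restricted to an interval.

\begin{lemma}\label{word}
Let $a<b$, and let $x\in\A^+$, $y\in\A^-$ be polynomials. Up to nonzero factors,
$\pr{x}{M^-_{ba}}$ is the coefficient of $w(\bar b,\bar a)$ in $x$, and
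$\pr{E_{ba}}{y}$ is the coefficient of $w(\bar b,\bar a)^-$ in $y$. In particular,
$\Phi_{ce}\neq0$ in $\A^+$ and $\Phi_{ce}^-\ne0$ in $\A^-$ whenever $e\neq\bar c$.
\end{lemma}

\begin{proof}
By (\ref{rule}) and (\ref{mult}), the matrix-valued maps $x\mapsto\pr{x}{M^-}$ and
$y\mapsto\pr{E}{y}$ are multiplicative. The image of $x_i$, or of $x_i^-$, has
nonzero entries exactly at the places $(c,c-1)$ with $x_c=x_i$. Hence the only
word whose image has a nonzero $(b,a)$-entry is $x_bx_{b-1}\cdots x_{a+1}$. The
last statement follows from Lemma \ref{coef}(i), on taking
$(a,b)=(\bar e,\bar c)$.
\end{proof}

Fix a scheme $S$ on $[a,b]$. Restrict $E$ to this interval and split it into
blocks $E_{BB}$, $E_{BW}$, $E_{WB}$, $E_{WW}$. Put
$$
Z=E_{BB}^{-1}E_{BW},\qquad Y=E_{WW}-E_{WB}Z,\qquad
\phi_{ec}=\kappa_c\gamma_c\Phi_{ce}.
$$
Conjugation by $\gamma_s\gamma_c^{-1}$ multiplies $\Phi_{se}$ by
$p(w(s,e),w(c,s))^{-1}$. So (\ref{phi}) becomes
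\begin{equation}\label{rec}
\phi_{ec}=E_{ec}-\sum_{s\in B,\ c<s<e}\phi_{es}\gamma_s^{-1}E_{sc}.
\end{equation}
Iterating, we find that $\phi_{ec}$ is the sum of the products
$$
(-1)^rE_{es_1}\gamma_{s_1}^{-1}E_{s_1s_2}\cdots\gamma_{s_r}^{-1}E_{s_rc}
$$
over all chains $e>s_1>\dots>s_r>c$, $r\geq0$, with black $s_1,\dots,s_r$. Compare
this with the geometric series for the inverse of the triangular matrix $E_{BB}$.
We get
\begin{equation}\label{ent}
(E_{BB}^{-1})_{bs}=-\gamma_b^{-1}\phi_{bs}\gamma_s^{-1}\ \ (s<b),\quad
Z_{st}=\gamma_s^{-1}\phi_{st}\ \ (t<s),\quad Y_{ta}=\phi_{ta}\ \ (t>a),
\end{equation}
while $(E_{BB}^{-1})_{bb}=\gamma_b^{-1}$, $Y_{aa}=\gamma_a$, and $Z_{st}=0$ for
$t>s$. Let $z^S=Z_{ba}$. It differs from $\Phi^S$ by a nonzero scalar and a factor
from $G$. The nonzero entries of $Z$ are among the elements $Z_{st}=z^{S[t,s]}$
attached to the segments of $S$.

\begin{lemma}\label{frac}
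We have
\begin{equation}\label{dz}
\Delta(z^S)=1\otimes z^S+\sum_{S[t,s]}Z_{st}\otimes(E_{BB}^{-1})_{bs}Y_{ta}+\cdots,
\end{equation}
where the sum is over the segments of $S$, and the left factor of each omitted
term is a product of two or more entries of $Z$.
\end{lemma}

\begin{proof}
Write $Q=1\otimes E$ and $Z'=Z\otimes1$. By (\ref{mult}),
$$
\Delta(E_{BB})=(E_{BB}\otimes1)(Q_{BB}+Z'Q_{WB}),\quad
\Delta(E_{BW})=(E_{BB}\otimes1)(Q_{BW}+Z'Q_{WW}).
$$
Since $Q_{BW}=Q_{BB}(1\otimes Z)$, it follows that
\begin{align*}
\Delta(Z)&=(Q_{BB}+Z'Q_{WB})^{-1}(Q_{BW}+Z'Q_{WW})\\
&=1\otimes Z+(Q_{BB}+Z'Q_{WB})^{-1}Z'(1\otimes Y).
\end{align*}
The matrix $Z'Q_{WB}$ is strictly lower triangular. Expand the inverse in a finite
geometric series and take the $(b,a)$-entry.
\end{proof}

\begin{proposition}\label{seg}
Let $S$ be a regular scheme on $[a,b]$.

{\rm (i)} If $t$ is an inner white point and $s$ is an inner black point, then
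neither $d(a,t)$ nor $d(s,b)$ occurs in $C(z^S)$.

{\rm (ii)} If a segment $S[t,s]$ is regular, then $z^{S[t,s]}\in C(z^S)$.
\end{proposition}

\begin{proof}
Either $S$ is white regular and $b\neq n$, or $S$ is black regular and $a\neq n$.
Consider the first case. Then $B$ contains neither $n$, nor $\bar a$, nor two
opposite points. Define the {\it level} of a degree $\delta$ by
$\ell(\delta)=-\sum_{s\in B}(\delta,\epsilon_s)$. For black $s$ we have
$\ell(\epsilon_s)=-1$. For white $t$ we have $\ell(\epsilon_t)=1$ if
$\bar t\in B$, and $\ell(\epsilon_t)=0$ otherwise. So the degree of a segment
$S[t,s]$ has level $2$ if $\bar t\in B$, and level $1$ otherwise.

(i) By (\ref{dz}), each nonzero degree occurring in $C(z^S)$ has positive level.
But $\ell(d(a,t))\le0$ and $\ell(d(s,b))=0$.

(ii) We first claim that for a proper segment $S[t,s]$,
\begin{equation}\label{step}
Z_{st}\in C(z^S)\quad\hbox{if } t=a,\ \hbox{ or if } s=b \hbox{ and }
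\bar t\notin B\cup\{a\}.
\end{equation}
In both situations $\bar t\notin B$. So $d(t,s)$ has level $1$, and by (\ref{two})
no other segment has this degree. The left factors of the omitted terms in
(\ref{dz}) have level at least $2$. Thus the part of $\Delta(z^S)$ with left factor
of degree $d(t,s)$ is $Z_{st}\otimes(E_{BB}^{-1})_{bs}Y_{ta}$. By (\ref{ent}), the
right factor equals, up to invertible factors, $\Phi_{sb}$ in the first situation
and $\Phi_{at}$ in the second. It is nonzero by Lemma \ref{word}, because
$s\neq\bar b$, respectively $t\neq\bar a$. This proves (\ref{step}).

Now let $S[t,s]$ be a proper regular segment. By induction on $b-a$, it is enough
to find a proper regular segment that contains $[t,s]$ and is covered by
(\ref{step}). If $s<b$, take $S[a,s]$, which is white regular. If $s=b$ and
$a<n<t$, take $S[n,b]$. In the remaining cases $s=b$, and either $n\le a<t$ or
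$a<t\le n$. Here we take $S[t,b]$ itself. Clearly $\bar t\ne a$. If $\bar t$ were
black, we would have $t<n<\bar t\le b$ with $n$ white, and $S[t,b]$ would be
neither white nor black regular.

In the second case the same argument applies with the two colors and the two ends
interchanged. The level is $\ell(\delta)=\sum_{t\in W}(\delta,\epsilon_t)$. The
claim (\ref{step}) holds if $s=b$, or if $t=a$ and $\bar s\notin W\cup\{b\}$. The
intermediate segment is $S[t,b]$ if $t>a$; it is $S[a,n]$ if $t=a$ and $s<n<b$;
and it is $S[a,s]$ otherwise.
\end{proof}

\section{Necessary condition}

Write two schemes one above the other, with equal points in the same column. The
pair is {\it balanced} if there are no points $t<s$ such that $t$ is white in both
schemes and $s$ is black in both. If such points exist, we call $[t,s]$ a
{\it fragment} of the pair.

\begin{theorem}[{\cite[Theorem 7.2]{Kh10}}]\label{main}
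Let $U^+\supseteq G$ and $U^-\supseteq F$ be homogeneous right coideal subalgebras
of $\A^+$ and $\A^-$ such that $U^-\otimes_{\kk[F]}\kk[H]\otimes_{\kk[G]}U^+$ is a
subalgebra of $\A$. Let $S,T$ be regular schemes such that $\Phi^S\in U^+$,
$\Phi^T_-\in U^-$, and the degrees of these elements are simple roots of $U^+$ and
$U^-$ respectively. Then either the four pairs
$$
(S,T),\qquad(S,T^*),\qquad(S^*,T),\qquad(S^*,T^*)
$$
are all balanced, or one of them is a pair of complementary schemes, that is, has
the form $(\ref{compl})$.
\end{theorem}

\section{Pairs with complementary schemes}

\begin{proposition}\label{nonzero}
Let $S,T$ be regular schemes. If $S$ is complementary to $T$ or to $T^*$, then
$\pr{\Phi^S}{\Phi^T_-}\neq0$.
\end{proposition}

\begin{proof}
Let $S$ occupy $[a,b]$, and put $x=z^S$, $y=z^T_-$. Let $s$ be an inner black
point of $S$. Then either $s$ is an inner white point of $T$, or $T$ occupies
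$[\bar b,\bar a]$ and $\bar s$ is an inner black point of $T$. In both cases
Proposition \ref{seg}(i) shows that $d(a,s)=d(\bar s,\bar a)$ does not occur in
$C(y)$. By the second rule in (\ref{rule}), $y$ is therefore orthogonal to
$\A^+E_{sa}$. Now (\ref{rec}) gives
$$
\pr{\Phi^S}{\Phi^T_-}\sim\pr{\phi_{ba}}{y}=\pr{E_{ba}}{y}.
$$
By Lemma \ref{word}, this is a nonzero multiple of the coefficient of
$w(\bar b,\bar a)^-$ in $\Phi^T_-$. If $S$ is complementary to $T^*$, the
coefficient is $1$ by Lemma \ref{coef}(i). If $S$ is complementary to $T$ and $T$
is white regular, it is nonzero by Lemma \ref{coef}(ii).

It remains to consider complementary $S,T$ with $T$ black regular, so that $S$ is
white regular. Form the blocks of $E^-$, $M^-$, and the matrix $Z^-$, with respect
to $T$. The $(B,W)$-block of $E^-M^-=1$ gives $M^-_{BW}=-Z^-M^-_{WW}$. In
particular,
$$
M^-_{ba}=-yM^-_{aa}-\sum_tZ^-_{bt}M^-_{ta},\qquad M^-_{aa}\in F,
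$$
where $t$ runs through the inner white points of $T$. These points are black in
$S$, so the degree $d(t,b)$ of $Z^-_{bt}$ does not occur in $C(x)$. By the first
rule in (\ref{rule}), $x$ is orthogonal to $Z^-_{bt}\A^-$. Hence
$\pr{\Phi^S}{\Phi^T_-}\sim\pr{\Phi^S}{M^-_{ba}}$, which is nonzero by Lemmas
\ref{word} and \ref{coef}(ii).
\end{proof}

\section{Proof of the main theorem}

Suppose that the four pairs in Theorem \ref{main} are not all balanced. Among all
their fragments choose one, $[t,s]$, with minimal $s-t$. Dualizing both schemes of
a pair turns this fragment into $[\bar s,\bar t]$. So we may assume that the pair
is $(S,R)$, where $R=T$ or $R=T^*$. An inner point of $[t,s]$ with the same color
in $S$ and $R$ would give a shorter fragment. Hence $S[t,s]$ and $R[t,s]$ are
complementary.

These two segments are regular. This is automatic unless $t<n<s$. In that case let
$P$ be the one of $S,R$ in which $n$ is white, and let $Q$ be the other. Then $P$
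is white regular and $Q$ is black regular. If $\bar t=s$, then $[n,s]$ is a shorter
fragment of the pair formed by $P$ and $Q^*$, a contradiction. If $\bar t<s$ and
$\bar t$ is black in $P$, then both $t$ and $\bar t$ are white in $Q$, again a
contradiction. So $t$ is not opposite to a black point of $P[t,s]$. Therefore
$P[t,s]$ is white regular, and the complementary scheme $Q[t,s]$ is black regular.

Put $S_0=S[t,s]$. Put $T_0=R[t,s]$ if $R=T$, and $T_0=R[t,s]^*$ if $R=T^*$. Then
$S_0$ and $T_0$ are regular segments of $S$ and $T$, both of degree $d(t,s)$. By
Proposition \ref{seg}(ii),
$$
z^{S_0}\in C(z^S)\subseteq U^+,\qquad z^{T_0}_-\in C(z^T_-)\subseteq U^-.
$$
In particular $\Phi^{S_0}\in U^+$ and $\Phi^{T_0}_-\in U^-$. By Proposition
\ref{nonzero}, both $\pr{z^{S_0}}{\Phi_-^{T_0}}$ and $\pr{\Phi^{S_0}}{z_-^{T_0}}$
are nonzero. Corollary \ref{orth}, applied to $z^S$ and to $z^T_-$, yields
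$$
D(z^S)=d(t,s)=D(z^T_-).
$$
Comparing total degrees, we see that both $S$ and $R$ occupy exactly $[t,s]$. Thus
$S$ and $R$ are complementary. \qed

\end{document}
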